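# Optimal rates for approximate electromagnetic cloaking by spherical shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regularized transformation cloak for Maxwell's equations has material contrast about $4\rho^{-2}$. Its visibility is of order $\rho^3$ for passive contents and $\rho^2$ for sources. We construct a cloak of the same contrast whose visibility at a prescribed frequency is $O(e^{-c/\rho})$, uniformly over all passive contents. At other frequencies its visibility is $O(\rho^{10})$, and the leakage from enclosed sources is exponentially small at every frequency. Among spherically symmetric shells, both the order $1/\rho$ in the exponential and the exponent $10$ are optimal. We also show that the low-frequency S-vanishing structures proposed for reaching higher powers of $\rho$ do not exist in any order $N\ge2$.

## 1. Introduction

### Setting

Write $B_R=\{|x|<R\}\subset\mathbb R^3$ and $r=|x|$. We consider solutions $E,H\in H(\operatorname{curl};B_2)$ of
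$$
\operatorname{curl}E=i\omega\mu H,\qquad \operatorname{curl}H=(\sigma-i\omega\varepsilon)E+J. \tag{1}
$$
As in Liu and Zhou [11], the ball has three parts.

- The *content* occupies $B_{1/2}$. There $\varepsilon,\mu,\sigma$ are arbitrary bounded real symmetric matrix fields, with $\varepsilon,\mu$ uniformly positive and $\sigma\ge0$.
- The *lining* occupies $1/2<r<1$. We fix $\varepsilon=\mu=\sigma=\mathrm{Id}$ there.
- The *shell* occupies $1<r<2$ and has $\sigma=0$.

Let $\mathcal S(\rho,K)$ be the class of shells
$$
\varepsilon=\varepsilon_r\,\hat x\hat x^T+\varepsilon_t(\mathrm{Id}-\hat x\hat x^T),\qquad
\mu=\mu_r\,\hat x\hat x^T+\mu_t(\mathrm{Id}-\hat x\hat x^T),
$$
whose four coefficients are measurable functions of $r$, independent of $\omega$, with values in $[\rho^2,K]$. The standard shell, obtained by a radially affine blow-up of $B_\rho$ to $B_1$, has eigenvalues ranging from $\rho^2/(2-\rho)$ to $2-\rho$. Its contrast is therefore asymptotically that allowed in $\mathcal S(\rho,4)$.

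A frequency $\omega>0$ is *nonresonant* if the vacuum impedance map $\Lambda_0:\nu\times E\mapsto\nu\times H$ of $B_2$ exists. Put
$$
\mathcal E=\nu\times H-\Lambda_0(\nu\times E)\quad\text{on }\partial B_2 .
$$
Boundary norms are those of $H^{-1/2}(\operatorname{Div};\partial B_2)$. The *visibility* $\mathcal V(\omega)$ of a shell is the least constant such that $\|\mathcal E\|\le\mathcal V(\omega)\|\nu\times E\|$ for every content and every solution with $J=0$. In particular, it bounds the difference of impedance maps $\|\Lambda-\Lambda_0\|$ studied in [11], uniformly in the content.

### Previous results

For the standard shell, Liu and Zhou [11] obtained the rate $\rho^3$ for homogeneous passive contents and $\rho^2$ for point sources. Bao and Liu [4] proved the rate $\rho^3$ uniformly over passive contents, in general geometry. Bao, Liu and Zou [5] added currents supported where the medium conducts. Their rates for such currents are powers of $\rho$, which can be raised by making the lining more extreme. Nguyen and Tran [13] proved the rates $\rho^3$ and, in the absence of interior resonance, $\rho^2$ without any lining. They also proved that these rates are optimal for the standard shell.

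Ammari, Kang, Lee, Lim and Yu [3] obtained higher powers of $\rho$ conditionally. They require a layered coating of a perfectly conducting ball whose scattering coefficients of degrees $n\le N$ are $o(\omega^{2N+1})$ as $\omega\to0$, called an *S-vanishing structure of order $N$ at low frequencies*. Their examples are numerical.

More is known for the static conductivity equation. Any fixed power of $\rho$ can be reached by cancelling polarization tensors [2, 9]. The required radial coatings exist by Sun and Deng [14]; see [6] for noncircular ones. Griesmaier and Vogelius [8] obtained exponentially small visibility in two dimensions by optimizing the change of variables. In three dimensions, a radial change of variables within $\mathcal S(\rho,K)$ can only reduce the radius of the blown-up ball to order $\rho^2$. Applied to the Maxwell results, this idea turns $\rho^3$ into $\rho^6$, and suggests $\rho^{10}$ once the dipoles are cancelled.

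To my knowledge, all previous rates for nonsingular Maxwell cloaks are powers of the contrast.

### New results

**Theorem 1.** Fix a nonresonant frequency $\omega_0$. There are $c>0$ and, for every small $\rho$, a shell in $\mathcal S(\rho,4)$ with $\varepsilon=\mu$ that has the following property.

Let $I\ni\omega_0$ be a compact set of nonresonant frequencies. There are $C,\rho_0>0$, depending only on $I$ and $\omega_0$, such that for $\rho<\rho_0$, every content, and every current $J=\sigma^{1/2}j$ with $j\in L^2(B_{3/4})^3$, every solution of (1) satisfies
$$
\|\mathcal E\|\le Ce^{-c/\rho}\big(\|\nu\times E\|+\|j\|_{L^2}\big)\qquad\text{if }\omega=\omega_0,
$$
$$
\|\mathcal E\|\le C\rho^{10}\|\nu\times E\|+Ce^{-c/\rho}\|j\|_{L^2}\qquad\text{if }\omega\in I .
$$

The same rates hold for the point sources of [11] and for scattering measurements; see the end of Section 5.

**Theorem 2.** Let $K\ge1$, and let $I$ be a compact interval of nonresonant frequencies with positive length. For $0<\rho\le1$, every shell in $\mathcal S(\rho,K)$ satisfies:

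(a) $\mathcal V(\omega)\ge e^{-C/\rho}$ for all $\omega\in I$;

(b) $\sup_I\mathcal V\ge c_a\,\rho^{10+a}$ for every $a>0$.

Here $C$ depends only on $K,I$, and $c_a>0$ depends only on $K,I,a$.

Thus the least visibility attainable in $\mathcal S(\rho,4)$ is $e^{-\Theta(1/\rho)}$ at one frequency and $\rho^{10+o(1)}$ on a band.

**Theorem 3.** Coat the perfectly conducting ball $B_1$ by any shell in any class $\mathcal S(\rho,K)$, with vacuum outside. Then its four Mie coefficients of degrees $1$ and $2$ cannot all be $o(\omega^5)$ as $\omega\to0$. In particular, no S-vanishing structure of order $N\ge2$ at low frequencies exists, whatever the number of layers, even if radial anisotropy is allowed.

The lower bounds concern spherically symmetric shells only. The upper bounds are asymptotic, and their constants are not optimized.

The construction draws on non-Euclidean virtual spaces [7, 10], scattering cancellation [1, 2, 3], and non-affine radial maps [8]. A thin virtual tube, in which all modes are evanescent, shields the content. The main step is to cancel exactly the first $N\asymp1/\rho$ multipoles of the tube's mouth without increasing the contrast. Theorems 2(b) and 3 come from an inequality linking dipole and quadrupole responses.

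## 2. Separation of variables

We use the standard expansion in vector spherical harmonics [12, Ch. 9]. For $n\ge1$ put
$$
\lambda=n(n+1),\qquad k=2n+1,\qquad \mathbf U=\lambda^{-1/2}\operatorname{Grad}Y_n^l,\qquad \mathbf V=\hat x\times\mathbf U .
$$
A TE mode has $E=r^{-1}u\mathbf V$ and tangential magnetic field $-(i\omega r)^{-1}p\,\mathbf U$, where $u,p$ are absolutely continuous and
$$
u'=\mu_tp,\qquad p'=\Big(\frac{\lambda}{r^2\mu_r}-\omega^2\varepsilon_t\Big)u. \tag{2}
$$
A TM mode has $H=r^{-1}u\mathbf V$ and satisfies (2) with $\varepsilon$ and $\mu$ exchanged. In the lining, $\varepsilon$ is replaced by $1+i/\omega$. The boundary norm is equivalent to an $\ell^2$ norm of the coefficients with weights $n^{\pm1/2}$.

The regular vacuum solution is
$$
\psi(r)=(2n+1)!!\,\omega^{-n}r\,j_n(\omega r).
$$
It is entire in $\omega^2$ and equals $r^{n+1}$ at $\omega=0$. Nonresonance means $\psi(2)\psi'(2)\ne0$ for all $n$.

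Suppose a mode has data $(u,p)=(v,q)$ at $r=2$. Up to factors depending only on $\omega$, its coefficients in $\nu\times E$ and in $\mathcal E$ are, respectively,
$$
\text{TE: }\ v\ \text{ and }\ \frac{\psi'v-\psi q}{\psi};\qquad
\text{TM: }\ q\ \text{ and }\ \frac{\psi'v-\psi q}{\psi'}, \tag{3}
$$
where $\psi,\psi'$ are evaluated at $2$.

## 3. The shell

In Sections 3 and 4, $0\le\omega\le\Omega$ for a fixed $\Omega\ge\omega_0$. A number $\ell\in(0,1/200]$ will be chosen depending only on $\omega_0$. Constants depend only on $\Omega$, and $\rho$ is small in terms of $\Omega$ and $\ell$.

Set $\delta=1000\rho^2$. Call a pair $(\tau,h)$ *admissible* if
$$
\tfrac14\le\tau\le1,\qquad h\in C_c^\infty((\rho,\ell);\mathbb R),\qquad \int|h'(s)|s^5\,ds\le100\,\delta^5 .
$$
Since $|h(s)|\le\int_s^\ell|h'|$, admissibility implies
$$
\sup|h|\le\int|h'|=O(\rho^5),\qquad \int|h|s^4\,ds\le20\,\delta^5. \tag{4}
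$$

Define a profile $f(\xi)$ by concatenating three pieces, from the inside outward:

1. the *tube*: $f=\rho$ on a $\xi$-interval of length $1/16$;
2. the *inner cone*: $f=s$ and $d\xi=-ds$, with $s$ decreasing from $\rho$ to $\tau\delta$;
3. the *outer cone*: $f=se^{h(s)}$ and $d\xi=e^{h(s)}ds$, with $s$ increasing from $\delta$ to $2$.

For small $\rho$, the total $\xi$-length lies in $[2,5/2]$, we have $\delta/4\le f\le2$, and
$$
4\rho^2\int f^{-2}d\xi\le\frac14+\frac{24\rho^2}{\delta}<\frac13 .
$$
Put $b=\min\{b_0,f^2/(4\rho^2)\}$. The integral $\int d\xi/b$ exceeds $1$ for $b_0=1$ and is less than $5/8+1/3<1$ for $b_0=4$. Choose $b_0\in(1,4)$ making it equal to $1$. Define $r\in[1,2]$ by $dr=d\xi/b$, and set
$$
\varepsilon_t=\mu_t=b,\qquad
\varepsilon_r=\mu_r=\frac{f^2}{r^2b}=\frac{\max\{f^2/b_0,\,4\rho^2\}}{r^2}.
$$
This shell belongs to $\mathcal S(\rho,4)$. For both polarizations, (2) becomes
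$$
u_\xi=p,\qquad p_\xi=(\lambda f^{-2}-\omega^2)u. \tag{5}
$$

Through Section 5, $(u,p)$ denotes the solution of (5) for which $u$ is a positive multiple of $e^{\kappa\xi}$ in the tube, where
$$
\kappa=(\lambda\rho^{-2}-\omega^2)^{1/2}\in[n/\rho,(n+1)/\rho].
$$

**Lemma 4.** We have $u,p>0$ in the tube and the inner cone. Let $\gamma_n(\omega)$ be the value of $sp/u$ at the end $s=\tau\delta$ of the inner cone. Then, uniformly in $\tau$,
$$
\gamma_1(\omega)=\gamma_1(0)+O(\delta^2),\qquad \gamma_1(0)=1+O(\rho^3).
$$

*Proof.* In the inner cone put $t=\log(\rho/s)$ and $y=sp/u$. Then
$$
\dot y=(n-y)(n+1+y)-\omega^2\rho^2e^{-2t},\qquad y(0)=\rho\kappa .
$$
For $\omega\rho\le1$ the interval $[n-\frac12,n+1]$ is forward invariant, which gives positivity.

Now let $n=1$. At $\omega=0$ we have $0\le y_0-1\le e^{-3t}$. The difference $d=y_\omega-y_0$ satisfies
$$
\dot d=-(1+y_\omega+y_0)d-\omega^2\rho^2e^{-2t},\qquad |d(0)|\le\omega^2\rho^2 .
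$$
Since $1+y_\omega+y_0\ge5/2$, we get $|d|\le3\omega^2\rho^2e^{-2t}=3\omega^2s^2$. ∎

## 4. Cancelling the first $N\asymp 1/\rho$ multipoles

Put $N=\lfloor\ell/(5\rho)\rfloor$. To first order, cancellation is a moment problem for $h'$, and this problem is exponentially ill-conditioned. We use a norm in which it is uniformly solvable and in which products are also controlled.

### A norm on moment sequences

For a real sequence $x=(x_n)_{2\le n\le N}$, let $|x|_*$ be the least total variation of a signed measure $\mathsf m$ on $[0,1]$ such that $x_n=\int t^{n-2}d\mathsf m$ for these $n$. Multiplicative convolution of measures shows that entrywise products satisfy
$$
|xy|_*\le|x|_*|y|_* .
$$
Regarding expressions in $n$ as sequences, we have $|1|_*=1$ and
$$
|t^k|_*\le t^5\qquad(0\le t\le1), \tag{6}
$$
because $t^k=t^5(t^2)^{n-2}$. The formulas $1/k=\int_0^1t^{k-1}dt$ and $1/(n+1)=\int_0^1t^ndt$ then show that
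$$
\frac1k,\qquad\frac1{n+1},\qquad\frac{n+1}k=\frac12+\frac1{2k},\qquad\frac n{n+1}=1-\frac1{n+1} \tag{7}
$$
all have norm at most $2$.

For $h\in C_c^\infty(\rho,\ell)$ define
$$
(\mathcal Mh)_n=\int h'(s)(s/\ell)^k\,ds,\qquad [h]=\int|h'(s)|(s/\ell)^5\,ds .
$$

**Lemma 5.** (a) If $|x_n|\le\eta^k$ for $2\le n\le N$, then $|x|_*\le\eta^5e^{2N^2\eta^2}$.

(b) For each $D>0$ there is a continuous map $x\mapsto h_x$ from $\{|x|_*\le D\}$ into a finite-dimensional subspace of $C_c^\infty(\rho,\ell)$ such that $\mathcal Mh_x=x$ and $[h_x]\le8D$.

*Proof.* Pair $x$ with the polynomial $Q(t)=\sum_{i=0}^{N-2}c_it^i$ by $\langle Q,x\rangle=\sum c_ix_{i+2}$. The norm dual to $|\cdot|_*$ is $\|Q\|=\max_{[0,1]}|Q|$. Markov's inequality gives $\|Q'\|\le2N^2\|Q\|$. Iterating it gives $|c_i|\le(2N^2)^i\|Q\|/i!$, which proves (a).

For (b), put $\eta=\rho/\ell$, so that $N\eta\le1/5$. We have
$$
\langle Q,\mathcal Mh\rangle=\int h'(s)(s/\ell)^5Q(s^2/\ell^2)\,ds .
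$$
The derivatives $h'$ are dense among the mean-zero functions in $L^1(\rho,\ell)$. By duality,
$$
m:=\sup_{[h]\le1}\langle Q,\mathcal Mh\rangle=\min_{a\in\mathbb R}\ \max_{\eta^2\le t\le1}|Q(t)+at^{-5/2}| .
$$
Take a minimizing $a$ and compare $t=\eta^2$ with $t=4\eta^2$. This gives
$$
\tfrac{31}{32}|a|\eta^{-5}\le2m+6N^2\eta^2\|Q\| .
$$
Using Markov's inequality once more to cover $[0,\eta^2]$,
$$
\|Q\|\le m+|a|\eta^{-5}+2N^2\eta^2\|Q\|\le4m+\tfrac9{25}\|Q\| .
$$
Thus $\|Q\|\le7m$. By finite-dimensional duality, $\mathcal M$ is onto and $\inf\{[h]:\mathcal Mh=x\}\le7|x|_*$.

Fix a linear right inverse $L$ of $\mathcal M$. For each $x_0$ in the ball, choose $h_0$ with $\mathcal Mh_0=x_0$ and $[h_0]<8D$. The map $x\mapsto h_0+L(x-x_0)$ has the required properties near $x_0$. Glue finitely many of these maps with a partition of unity. ∎

### Estimates in the outer cone

In the outer cone, with primes denoting $d/ds$, equation (5) reads
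$$
u''=h'u'+(\lambda s^{-2}-\omega^2e^{2h})u .
$$
Define $U,P,A,B$ by
$$
u=s^{n+1}U,\qquad u'=(n+1)s^nP,\qquad U=A-B,\qquad P=A+\tfrac n{n+1}B .
$$
Equivalently, $ks^{n+1}A=su'+nu$ and $ks^{n+1}B=su'-(n+1)u$. Differentiation gives
$$
A'=s^{-k}(s^kB)'=Z,\qquad Z:=\frac{n+1}kh'P-\frac{\omega^2se^{2h}}kU .
$$
Hence, for $s\ge s_0$,
$$
A(s)=A(s_0)+\int_{s_0}^sZ\,dt,\qquad
B(s)=(s_0/s)^kB(s_0)+\int_{s_0}^s(t/s)^kZ\,dt. \tag{8}
$$
A superscript $0$ denotes the same quantities for $\psi$. They satisfy (8) with $h=0$, starting from $(A^0,B^0)=(1,0)$ at $s=0$.

The quantity to be cancelled is the Wronskian
$$
w_n=\frac{u'\psi-u\psi'}{n+1}=\frac k{n+1}s^k(BA^0-AB^0). \tag{9}
$$
It satisfies
$$
w_n'=s^k\Big(h'PU^0-\frac{\omega^2s}{n+1}(e^{2h}-1)UU^0\Big). \tag{10}
$$
In particular, it is constant on $[\delta,\rho]$ and on $[\ell,2]$.

Since $u$ and $p$ are continuous where the cones meet,
$$
R_n:=\frac{B(\delta)}{A(\delta)}=\frac{\gamma_n-(n+1)\tau}{\gamma_n+n\tau}\in[-2,1].
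$$

**Lemma 6.** Let $(\tau,h)$ be admissible. We can normalize $u$ by $A(\rho)=A^0(\rho)$. Then, uniformly in $n\ge1$, we have $A(\delta)=1+O(\rho^2)$ and
$$
w_n(\rho)=\frac k{n+1}\delta^k\big(1+O(\rho^2)\big)\big(R_n+O(\delta^2)\big),\qquad |w_n(\rho)|\le5\delta^k. \tag{11}
$$
For $\rho\le s\le2$,
$$
|U^0-1|+|P^0-1|\le Cs^2,\qquad |U-U^0|+|P-P^0|\le C\rho^3. \tag{12}
$$
The bounds (12) hold for each $n\ge1$, and also in the norm $|\cdot|_*$. Finally, $U^0(2)$ and $P^0(2)$ equal $1+O(1/n)$.

*Proof.* By (6) and (7), the kernels and the $n$-dependent coefficients in (8) are bounded by absolute constants, both entrywise and in $|\cdot|_*$. Gronwall's inequality therefore applies in either norm, with constants independent of $n$ and $N$.

It gives $|A^0-1|+|B^0|\le Cs^2$ on $[0,2]$ in both norms. Entrywise, the factor $1/k$ in $Z$ improves this to $Cs^2/k$.

On $[\delta,\rho]$ we have $h=0$, and $|R_n|\le2$. So (8) gives $A(\rho)=A(\delta)(1+O(\rho^2))$ entrywise. This justifies the normalization, and evaluating (9) at $\delta$ gives (11).

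Evaluating (9) at $\rho$ now gives
$$
|B(\rho)-B^0(\rho)|\le C(\delta/\rho)^k .
$$
This is $O(\rho^3)$ entrywise. Since $N\delta/\rho\le200\ell\le1$, Lemma 5(a) shows that it is $O(\rho^5)$ in $|\cdot|_*$.

Subtract the equations (8) for $u$ and for $\psi$, with $s_0=\rho$. By (4), the forcing terms due to $h$ have integral $O(\rho^5)$. Gronwall's inequality yields $|A-A^0|+|B-B^0|\le C\rho^3$ in both norms, and (12) follows. ∎

### The cancellation

**Proposition 7.** There is $\ell=\ell(\omega_0)$ such that, for small $\rho$, some admissible pair satisfies
$$
w_n(2)=0\qquad(1\le n\le N,\ \omega=\omega_0).
$$
For any fixed $\Omega\ge\omega_0$ and small $\rho$, the same pair satisfies $|w_n(2)|\le C\rho^{10}$ for all $n\ge1$ and $0\le\omega\le\Omega$.

*Proof.* **Degrees $2$ to $N$.** Take $\omega=\omega_0$. Put $D=12(\delta/\ell)^5$, and let $h=h_x$ with $|x|_*\le D$. Then $[h]\le96(\delta/\ell)^5$, so $(\tau,h)$ is admissible for every $\tau\in[\frac14,1]$.

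Let $y=(\ell^{-k}w_n(2))_{2\le n\le N}$. By (10),
$$
y-x=\ell^{-k}w_n(\rho)+\int_\rho^\ell(s/\ell)^k\Big(h'(PU^0-1)-\frac{\omega_0^2s}{n+1}(e^{2h}-1)UU^0\Big)ds .
$$
Since $N\delta/\ell\to0$, (11) and Lemma 5(a) bound the norm of the first term by $6(\delta/\ell)^5=D/2$.

For the integral, (12) gives $|PU^0-1|_*\le Cs^2$ and $|UU^0|_*\le C$. Also $(s/\ell)^5|h(s)|\le[h]$. With (6), the integral therefore has norm at most $C_0\ell^2[h]$, where $C_0$ depends only on $\omega_0$. Fix $\ell$ so that $C_0\ell^2\le1/16$. Then
$$
|x-y|_*\le D. \tag{13}
$$

**Degree $1$.** Let $R_*$ be the value of $R_1$ at $\omega=0$. By Lemma 4,
$$
R_1=R_*+O(\delta^2),\qquad R_*=\frac{1-2\tau}{1+\tau}+O(\rho^3).
$$
For all $\omega\le\Omega$, (4) and (10)–(12) give
$$
w_1(2)=\tfrac32\delta^3R_*\big(1+O(\rho^2)\big)+\int h's^3\,ds+O(\delta^5). \tag{14}
$$
The integral is $O(\delta^5\rho^{-2})=o(\delta^3)$. Thus $w_1(2)>0$ at $\tau=1/4$ and $w_1(2)<0$ at $\tau=1$.

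**The fixed point.** Let $\Pi$ be the nearest-point projection of $\mathbb R$ onto $[\frac14,1]$. At $\omega=\omega_0$ consider
$$
(\tau,x)\longmapsto\big(\Pi(\tau+w_1(2)),\ x-y\big).
$$
By (13), this is a continuous self-map of $[\frac14,1]\times\{|x|_*\le D\}$. Brouwer's theorem gives a fixed point, and there $y=0$. The signs just found exclude $\tau=1/4$ and $\tau=1$, so $w_1(2)=0$ as well.

**Other frequencies.** For $n\ge2$, the bounds (4) and (10)–(12) give $|w_n(2)|\le C\delta^5$ directly.

For $n=1$, equation (14) at $\omega_0$ gives $\delta^3R_*=O(\delta^5\rho^{-2})$. Hence, for every $\omega\le\Omega$,
$$
w_1(2)=\tfrac32\delta^3R_*+\int h's^3\,ds+O(\delta^5).
$$
The first two terms do not depend on $\omega$, and the left side vanishes at $\omega_0$. So $w_1(2)=O(\delta^5)=O(\rho^{10})$. ∎

## 5. Proof of Theorem 1

Use the shell of Proposition 7. By nonresonance and Lemma 6, for small $\rho$,
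$$
|u|,\ |p|,\ |\psi|,\ |\psi'|\ge c\,2^n\quad\text{at }r=2, \tag{15}
$$
uniformly in $n\ge1$ and $\omega\in I$.

Let $(v,q)$ be any mode of a solution of (1) in $3/4<r<2$. The Wronskian $\Gamma=pv-uq$ is constant across the shell. At $r=2$ we have the identities
$$
u(\psi'v-\psi q)=\psi\Gamma-(n+1)w_nv,\qquad
p(\psi'v-\psi q)=\psi'\Gamma-(n+1)w_nq .
$$
Let $\phi$ be the coefficient of this mode in $\nu\times E$. By (3) and (15), its coefficient in $\mathcal E$ is bounded by
$$
Cn4^{-n}|w_n(2)|\,|\phi|+C|\Gamma|. \tag{16}
$$

We estimate $\Gamma$ at $r=1$. The function $u$ increases through the tube and the inner cone, and it is bounded by $C$ where the cones meet. Thus
$$
|u|+|p|\le C(1+\kappa)e^{-\kappa/16}\quad\text{at }r=1 .
$$
On $(3/4,1)$ we have $v''=(\lambda r^{-2}-\omega^2-i\omega)v$. With $L^2$ norms taken on that interval,
$$
|v(1)|+|q(1)|\le C(\|v\|_{L^2}+\|v''\|_{L^2})\le Cn^2\|v\|_{L^2}.
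$$
Moreover,
$$
\sum_{\text{modes}}\|v\|_{L^2}^2\le C\|\sigma^{1/2}E\|_{L^2(B_2)}^2 .
$$
For TE modes this follows from $E=r^{-1}v\mathbf V$. For TM modes, use the radial component of $E$, whose coefficient has modulus $\sqrt\lambda\,|v|/(|\omega+i|r^2)$.

Summing (16) with the weights $n^{\pm1/2}$ gives
$$
\|\mathcal E\|\le\eta_1\|\nu\times E\|+\eta_2\|\sigma^{1/2}E\|_{L^2}, \tag{17}
$$
where
$$
\eta_1=C\sup_nn^24^{-n}|w_n(2)|,\qquad \eta_2=Ce^{-1/(20\rho)} .
$$

The energy identity for (1) is
$$
\|\sigma^{1/2}E\|_{L^2}^2=\operatorname{Re}\int_{\partial B_2}(\nu\times H)\cdot\bar E-\operatorname{Re}\int_{B_2}J\cdot\bar E .
$$
The same identity in vacuum shows that $\Lambda_0(\nu\times E)$ contributes nothing to the boundary term. Consequently
$$
\|\sigma^{1/2}E\|_{L^2}^2\le C\|\mathcal E\|\,\|\nu\times E\|+\|j\|_{L^2}^2,
$$
with $C$ independent of the content. Inserting this in (17) and using Young's inequality,
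$$
\|\mathcal E\|\le C(\eta_1+\eta_2^2)\|\nu\times E\|+C\eta_2\|j\|_{L^2}.
$$
By Proposition 7, $\eta_1\le C\rho^{10}$ on $I$, and $\eta_1\le C2^{-N}$ at $\omega_0$. This proves Theorem 1. ∎

**Other sources.** Let $J$ be any source in $B_{1/2}$ for which (1) has a solution $(E_J,H_J)$ in $B_1$. The point multipoles of [11] are examples. Choose $\chi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{2/3}$, and subtract from $(E,H)$ the pair
$$
\big(\chi E_J,\ \chi H_J+(i\omega)^{-1}\nabla\chi\times E_J\big).
$$
The boundary data are unchanged. The new current is smooth, independent of $\rho$, and supported in $2/3\le r<3/4$, where $\sigma=\mathrm{Id}$. So Theorem 1 holds with $\|j\|_{L^2}$ replaced by a constant depending on the source, the content and $\omega$, but not on $\rho$.

**Scattering.** Place the device in vacuum with an incident field $E^i$. Replace the field inside $B_2$ by the vacuum solution with the same $\nu\times E$. This exhibits the scattered field as the field radiated in free space by the surface current $\mathcal E$. Its far field is therefore $O(\|\mathcal E\|)$, and $\|\nu\times E\|\le\|\nu\times E^i\|+C\|\mathcal E\|$. For small $\rho$ the last term can be absorbed. The bounds of Theorem 1 thus hold for the far field, with $E^i$ in place of $E$ on the right.

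## 6. An inequality between dipoles and quadrupoles

From now on the shell is an arbitrary member of $\mathcal S(\rho,K)$, and primes denote $d/dr$.

Fix nonzero, nonnegative initial data for (2) at $r=1$, independent of $\omega$. Write $m_n=p/u$ for the TE solution of degree $n$, and $\tilde m_n$ for the corresponding TM ratio. Unless a frequency is displayed, these are taken at $\omega=0$, where they are positive for $r>1$.

Let $u$ and $v$ now denote the first components of the static TE and TM solutions of degree $1$, scaled so that $u(2)=v(2)=4$. Differentiating (2) in $\omega^2$ gives
$$
\partial_{\omega^2}m_1(2;0)=-\frac1{16}\int_1^2\varepsilon_tu^2\,dr,\qquad
\partial_{\omega^2}\tilde m_1(2;0)=-\frac1{16}\int_1^2\mu_tv^2\,dr .
$$
The vacuum ratio $\psi'(2)/\psi(2)$ equals $1-\frac25\omega^2+O(\omega^4)$ for $n=1$, and $\frac32+O(\omega^2)$ for $n=2$. Agreement with these Taylor coefficients therefore means
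$$
m_1(2)=\tilde m_1(2)=1,\qquad m_2(2)=\tilde m_2(2)=\frac32,\qquad
\int_1^2\varepsilon_tu^2=\int_1^2\mu_tv^2=\frac{32}5. \tag{18}
$$

The static Riccati equation is $m_n'=\lambda/(r^2\mu_r)-\mu_tm_n^2$. The radial coefficients cancel in the combinations $\alpha=3m_1-m_2$ and $\beta=3\tilde m_1-\tilde m_2$:
$$
\alpha'=\mu_t(6m_1^2-6m_1\alpha+\alpha^2),\qquad
\beta'=\varepsilon_t(6\tilde m_1^2-6\tilde m_1\beta+\beta^2). \tag{19}
$$
An integrating factor shows that if $\alpha$ or $\beta$ is nonnegative at some point, it is positive afterwards. Assume that both are positive on $(1,2]$, and put $z=m_1/\alpha$ and $\tilde z=\tilde m_1/\beta$.

For $-1<\theta<1$ define
$$
g(\theta)=\frac{2\theta-\theta^2}5,\qquad F(\theta)=\frac{5e^{g(\theta)}}{6(1+\theta)} .
$$
The function
$$
(1+\theta)\frac{d}{d\theta}\log F=-1+\tfrac25(1-\theta^2) \tag{20}
$$
is even and negative. Hence $F>F(1)>1/2$, and $\theta\mapsto F(\theta)/F(-\theta)$ is a diffeomorphism onto $(0,\infty)$. We may therefore define $\Phi(r)>0$ and $\theta(r)$ by
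$$
\frac{v^2}\alpha=\Phi F(\theta),\qquad \frac{u^2}\beta=\Phi F(-\theta). \tag{21}
$$
Note that $\Phi\le2v^2/\alpha$. Under (18), we have $\theta(2)=0$ and $\Phi(2)=64/5$.

**Lemma 8.** Put
$$
\zeta=3(1+\theta)z-2-\theta,\qquad
\Delta(z,\theta)=e^{-g}\Big(e^g-1-g+\tfrac25\zeta^2\Big).
$$
Then $\Delta\ge c(\theta^2+\zeta^2)$ with an absolute constant $c>0$, and
$$
\Phi'=\mu_tv^2\big(1-\Delta(z,\theta)\big)+\varepsilon_tu^2\big(1-\Delta(\tilde z,-\theta)\big). \tag{22}
$$
Moreover, $G=\log(u^2v^2\Phi^{-8/5})$ satisfies
$$
\Phi G'=\mu_tv^2\,\Xi(z,\theta)+\varepsilon_tu^2\,\Xi(\tilde z,-\theta), \tag{23}
$$
for a function $\Xi$ with $|\Xi|\le C(\sqrt\Delta+\Delta)$.

*Proof.* The lower bound on $\Delta$ follows from $|\theta|/5\le|g|\le3/5$.

Differentiate the logarithms of the two equations (21), and add them with weights $(1+\theta)/2$ and $(1-\theta)/2$. The terms containing $\theta'$ cancel because (20) is even. Thus
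$$
\frac{\Phi'}\Phi=\Big[(1-\theta)\frac{u'}u-\frac{1+\theta}2\frac{\alpha'}\alpha\Big]+\Big[(1+\theta)\frac{v'}v-\frac{1-\theta}2\frac{\beta'}\beta\Big].
$$
By (19) and $u'/u=\mu_t\alpha z$, the first bracket is $\mu_t\alpha$ times
$$
(1-\theta)z-\frac{1+\theta}2(6z^2-6z+1)=\frac{5(1+g)-2\zeta^2}{6(1+\theta)}=F(\theta)\big(1-\Delta(z,\theta)\big).
$$
Since $\Phi\alpha F(\theta)=v^2$, this gives the first term of (22). The second term is symmetric.

The same substitutions give (23) with
$$
\Xi=\frac{2z}{F(\theta)}-\frac85(1-\Delta)=\frac45e^{-g}(2+\theta+\zeta)-\frac85+\frac85\Delta .
$$
This is $O(|\theta|+|\zeta|+\Delta)$, as required. ∎

**Proof of Theorem 3.** The perfect conductor imposes the initial data $(0,1)$ for TE modes and $(1,0)$ for TM modes. Thus $\beta(1)=0$. As $r\downarrow1$, both $m_1$ and $m_2$ are asymptotic to $1/\int_1^r\mu_t$, so
$$
\alpha\to+\infty,\qquad z\to\tfrac12 .
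$$
Hence $\alpha,\beta>0$ on $(1,2]$, and $\Phi\le2v^2/\alpha\to0$ as $r\downarrow1$.

Outside $B_2$, each mode is proportional to $r(j_n+a_nh_n^{(1)})(\omega r)$, where $a_n$ is its Mie coefficient. Suppose all four coefficients of degrees $1$ and $2$ are $o(\omega^5)$. The small-argument expansions of the Bessel functions give
$$
m_n(2;\omega)-\frac{\psi'(2)}{\psi(2)}=O(|a_n|\omega^{-2n-1})=o(\omega^{4-2n}),\qquad n=1,2,
$$
and likewise for $\tilde m_n$. So (18) holds. Integrating (22),
$$
\int_1^2\big(\mu_tv^2\Delta(z,\theta)+\varepsilon_tu^2\Delta(\tilde z,-\theta)\big)\,dr=\frac{32}5+\frac{32}5-\frac{64}5=0 .
$$
Therefore $\theta=\zeta=0$ identically, so $z\equiv2/3$. This contradicts $z\to1/2$. ∎

## 7. Proof of Theorem 2

Fix $n\in\{1,2\}$ and a polarization. We write the formulas for TE modes; the TM case is identical. Let $T(\omega)$ be the transfer matrix of (2) from $r=1$ to $r=2$. It is entire in $\omega$, real for real $\omega$, and has determinant $1$. Let $L_\omega$ be the row vector $(-\psi'(2),\psi(2))$.

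### Part (a)

Take the content to be vacuum. Let $\mathbf d\in\mathbb C^2$ be the data at $r=1$ of the regular mode in $B_1$. This vector is independent of the shell and continuous in $\omega\in I$.

The quantity $\operatorname{Im}(\bar d_1d_2)$ is a nonzero multiple of the power absorbed by the lining, so it does not vanish. Hence $\operatorname{Re}\mathbf d$ and $\operatorname{Im}\mathbf d$ form a basis of $\mathbb R^2$, uniformly on $I$.

By (3), $|L_\omega T\mathbf d|\le C\mathcal V(\omega)|T\mathbf d|$. Taking real and imaginary parts gives
$$
|L_\omega T(\omega)|\le C\mathcal V(\omega)\|T(\omega)\|\qquad(\omega\in I). \tag{24}
$$
Since $\|T^{-1}\|=\|T\|$, the left side is at least $c/\|T\|$. Therefore
$$
\|T(\omega)\|^{-2}\le C\mathcal V(\omega). \tag{25}
$$
Gronwall's inequality for $|u|+\rho|p|$ in (2) gives $\|T\|\le e^{C/\rho}$. This proves (a).

### Part (b)

Fix $\vartheta\in(0,1)$ and put $\eta=(\sup_I\mathcal V)^\vartheta$. Constants may now depend on $K,I,\vartheta$. We prove that $\eta\ge c\rho^{10}$, which gives (b) on taking $\vartheta=10/(10+a)$. We may assume that $\eta$ is below any fixed positive constant.

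**Step 1: the equalities (18) hold up to $O(\eta)$.** Let $(u_\omega,p_\omega)$ solve (2) with initial data $(1,1)$, and put $\Theta=u_0(2)+p_0(2)$. We first claim that
$$
\|T(\omega)\|\le C_R\Theta\qquad(\omega\in\mathbb C,\ |\omega|\le R), \tag{26}
$$
with $C_R$ independent of $\rho$.

By the Picard series, the entries of $T(\omega)$ are dominated in modulus by those of $T(iR)$. The latter are nonnegative and sum to $u_{iR}(2)+p_{iR}(2)$. The difference $y=m_n(\cdot\,;iR)-m_n(\cdot\,;0)$ satisfies
$$
y'=R^2\varepsilon_t-\mu_t\big(m_n(\cdot\,;iR)+m_n(\cdot\,;0)\big)y,\qquad y(1)=0,
$$
so $0\le y\le KR^2$. Hence
$$
u_{iR}\le e^{K^2R^2}u_0,\qquad p_{iR}\le e^{K^2R^2}(p_0+KR^2u_0),
$$
which proves (26).

Consider the entire function
$$
\mathcal F(\omega)=\Theta^{-1}\big(\psi(2)p_\omega(2)-\psi'(2)u_\omega(2)\big).
$$
By (24) and (26), it is bounded by $C_R$ on $|\omega|\le R$ and by $C\sup_I\mathcal V$ on $I$. The harmonic measure of $I$ in $\{|\omega|<R\}\setminus I$ tends to $1$ uniformly on the unit disc as $R\to\infty$. Choose $R$ so that it is at least $\vartheta$ there. The two-constants theorem gives
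$$
|\mathcal F(\omega)|\le C\eta\qquad(|\omega|\le1).
$$

At $\omega=0$ this says $p_0(2)=\frac{n+1}2u_0(2)+O(\eta\Theta)$. For small $\eta$ it follows that $u_0(2)\ge c\Theta$. By (26) and Cauchy's estimate, $|u_\omega(2)|\ge c\Theta/2$ on a fixed disc about $0$. On a possibly smaller fixed disc,
$$
m_n(2;\omega)-\psi'(2)/\psi(2)=O(\eta).
$$
Cauchy's estimate now gives all of (18) with errors $O(\eta)$. In particular, $\Phi(2)=64/5+O(\eta)$.

Our initial data give $\alpha(1)=\beta(1)=2$, so Lemma 8 applies. With the scaling $v(2)=4$, apply (25) and (26) to the TM mode of degree $1$ to get
$$
\Phi(1)\le v(1)^2\le C\Theta^{-2}\le C\sup_I\mathcal V\le C\eta .
$$

**Step 2: near equality forces high contrast.** Put
$$
S(r)=\Phi(1)+\int_1^r(\mu_tv^2+\varepsilon_tu^2),\qquad d=S(2)-\Phi(2)+\Phi(1).
$$
By (22) and Step 1, $0<S(1)\le d\le C\eta$.

Write (22) as $d\Phi=(1-\bar\Delta)\,dS$, where $\bar\Delta$ is the corresponding weighted mean of the two values of $\Delta$. Then
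$$
\bar\Delta\ge c\theta^2,\qquad \int\bar\Delta\,dS\le d,\qquad S-d\le\Phi\le S .
$$
Where $S\ge2d$, we have $\Phi\ge S/2$. By (23), concavity of the square root, and the Cauchy–Schwarz inequality,
$$
\int_{S\ge2d}|dG|\le C\int_{S\ge2d}\big(\sqrt{\bar\Delta}+\bar\Delta\big)\frac{dS}S
\le C\Big(\frac{\sqrt d}{\sqrt{2d}}+\frac d{2d}\Big)\le C .
$$
Since $G(2)=O(1)$, it follows that $u^2v^2\ge c\Phi^{8/5}$ wherever $S\ge2d$.

Fix a large absolute constant $M$. For small $\eta$ we have $Md<S(2)$. Because $\int\theta^2dS\le Cd$, there is a point where $2d\le S\le Md$ and $|\theta|\le1/2$. At that point, (21) gives
$$
\alpha\beta=\frac{u^2v^2}{\Phi^2F(\theta)F(-\theta)}\ge c\,\Phi^{-2/5}\ge c\,d^{-2/5}.
$$

On the other hand, $m_1(1)=1$ and $m_1'\le2/(r^2\rho^2)$. Hence
$$
\alpha\le3m_1\le3(1+\rho^{-2})\le6\rho^{-2},
$$
and the same bound holds for $\beta$. Thus $d^{-2/5}\le C\rho^{-4}$, that is, $d\ge c\rho^{10}$. Since $d\le C\eta$, this proves (b). ∎
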